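\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\NGA}{\nabla\mathrm{GA}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
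\DeclareMathOperator{\Br}{Bar}

\begin{document}

\title[Bundle-valued forms on loop and mapping spaces]{Modeling bundle-valued forms on loop and mapping spaces with a framed iterated integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glass and Redden modeled endomorphism-valued forms on the path space by a curved zigzag algebra, and proposed the loop space as the next case. We collapse their algebra to a bar complex of horizontal forms on a principal bundle, in which conditions can be imposed at both ends of a path. For an arbitrary connection with reductive structure group, this complex is equivalent, relative to both ends, to the complex of a flat quotient bundle. We deduce that its iterated integral models bundle-valued forms on the free loop space if and only if the fundamental group is finite and the flat quotient has faithful monodromy. In that case it also models every space of paths with endpoint conditions and, when the universal cover is $d$-connected, spaces of maps from $d$-dimensional complexes. Every vector bundle with connection over a closed manifold with finite fundamental group has such a model.
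\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a manifold with de Rham algebra $C=\Omega(M)$. Chen's iterated integral \cite{Ch1} sends the two-sided bar complex $CH^I(C)$ to forms on the path space $PM$. This map is always an equivalence, since both sides retract onto $C$. When $M$ is simply connected and of finite type, it remains an equivalence after conditions are imposed on the two endpoints \cite{Ch2}. Identifying the endpoints gives the Hochschild model of the free loop space $LM$, which underlies the constructions of the Bismut--Chern character in \cite{GJP,TWZ}. Ginot--Tradler--Zeinalian \cite{GTZ} extended the model to maps from a $d$-dimensional complex into a $d$-connected manifold.

Now let $(E,\nabla)\to M$ be a vector bundle with connection, and put $\E=\End(E)$. The algebra $\A=\Omega_\nabla(M,\E)$ is noncommutative and curved. Building on \cite{Mil}, Glass and Redden \cite{GR} constructed a zigzag algebra $ZZ(\A)$ and a homotopy equivalence of curved dgas
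\[ It\colon ZZ(\A)\longrightarrow \Omega_{\wt\nabla}(PM,\E_0), \]
where $\E_0$ is the pullback of $\E$ along the initial point. Their proof retracts both sides onto $\A$, so it gives no information once the final point is constrained. They name a model for $\Omega(LM,\E_0)$ as the next step. In this paper we construct such a model and determine exactly when it is correct. We also treat all other endpoint conditions, and domains of higher dimension.

Our approach is to separate the matrices from the forms. Write $E$ as a bundle associated to a principal $G$-bundle $P$, with connection form $\theta$ and curvature $F$. The matrix entries of an element of $\A$ lie in a \emph{commutative} algebra $H$ of horizontal forms on $P$, and they can be integrated along horizontal lifts of paths. Along a family of such lifts,
\begin{equation}\label{eq:theta}
\theta(t)=\theta(0)+\int_0^t \iota F(u)\,du ,
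\end{equation}
where $\iota$ is contraction with the velocity. This adds one term to the bar differential of $H$: insert the curvature in a gap, and let it act on everything to the right. The $G$-invariants form a commutative dga $\K(P)$ over $C\otimes C$, which we call the \emph{framed Hochschild complex}. For flat $P$, the algebra $H$ is due to Deligne, and its bar construction is the one Hain uses to study relative Malcev completion \cite{Hai}. The loop space model is $\A\otimes_C\cL(P)$, where $\cL(P)=C\otimes_{C\otimes C}\K(P)$. Its iterated integrals include those of all zigzags, as well as the holonomy itself.

Section \ref{sec:curved} introduces our notion of equivalence. Curved cohomology is not well behaved under quasi-isomorphisms, so we ask for chain homotopy equivalences of $\A$-bimodules, and call these $\A$-equivalences. Sections \ref{sec:complex} and \ref{sec:It} construct $\K(P)$ and its iterated integral.

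Section \ref{sec:flat} deals with the main difficulty. The curvature term increases the length of a tensor, so the usual bar filtration is not preserved. We treat this term as the leading part of the differential, and compute its cohomology. Let $N\subset G$ be the smallest normal algebraic subgroup whose Lie algebra contains the values of $F$. The bundle $P/N$ is flat, with monodromy
\[ \rho\colon \pi_1(M)\longrightarrow G/N, \]
and we show that $P$ may be replaced by $P/N$. The strategy of letting the curvature lead comes from the vanishing theorems for Hochschild homology of curved algebras \cite{CT,PP}. The computation is a variant of the theorem of Ntolo and Pirashvili on Leibniz cohomology \cite{Nto,Pir}.

Sections \ref{sec:loop} and \ref{sec:higher} compare the algebra with the geometry, and Section \ref{sec:zigzag} returns to zigzags. Theorems \ref{thm:col}, \ref{thm:flat}, \ref{thm:loop} and \ref{thm:higher} give the four parts of our main result.

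\begin{theorem}\label{thm:main}
Let $M$ be a connected manifold with a finite good cover, for example a closed one. Let $P\to M$ be a principal bundle with complex reductive structure group and any connection. Let $E\neq0$ be the vector bundle associated to an algebraic representation, and put $\A=\Omega_\nabla(M,\E)$.
\begin{enumerate}[(1)]
\item There is a commutative diagram of homotopy equivalences of curved dgas
\[ \xymatrix{ ZZ(\A)\ar[rr]^{It}\ar[dr]_{Col} && \Omega_{\wt\nabla}(PM,\E_0)\\ & \A\otimes_C\K(P)\ar[ur]_{It} } \]
\item The inclusion $\K(P/N)\to\K(P)$ is a homotopy equivalence of $C\otimes C$-modules.
\item The following are equivalent.
\begin{enumerate}[(a)]
\item The group $\pi_1(M)$ is finite and $\rho$ is injective.
\item For every smooth space $Z\to M\times M$, the morphism of curved dgas
\[ It\colon \A\otimes_C\big(\Omega(Z)\otimes_{C\otimes C}\K(P)\big)\longrightarrow\Omega_{\wt\nabla}(Z\times_{M\times M}PM,\E_0) \]
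is an $\A$-equivalence.
\item $It\colon\A\otimes_C\cL(P)\to\Omega_{\wt\nabla}(LM,\E_0)$ is an isomorphism on curved cohomology.
\item The map in (c) is surjective on curved cohomology in degree zero.
\end{enumerate}
\item Suppose that (a) holds and that the universal cover of $M$ is $d$-connected, $d\geq1$. Every finite connected complex of dimension at most $d$ is homotopy equivalent to a complex $X$ as in Definition \ref{def:radial}, of dimension at most $d$. For every such $X$, the iterated integral $\A\otimes_C\K^X(P)\to\Omega_{\wt\nabla}(M^X,\E_0)$ is a morphism of curved dgas and an $\A$-equivalence.
\end{enumerate}
\end{theorem}

If $\pi_1(M)$ is finite, then every $(E,\nabla)$ arises from a bundle $P$ satisfying (a); see Example \ref{ex:always}. Thus there is no restriction on the vector bundle or its connection. If $\pi_1(M)$ is infinite, no choice of $P$ works. Part (1) extends the column-collapse map of \cite{GR}, which required a commutative dga, to bundle-valued forms.

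The inverse equivalences in (3) and (4) are not claimed to be multiplicative, and Example \ref{ex:noinverse} shows that in general they cannot be. The connectivity assumption in (4) is that of \cite{GTZ}, moved to the universal cover; we do not claim that it is necessary. The gerbe-valued forms also proposed in \cite{GR} are not treated here.

\section{Curved DGAs and Homotopy over a Base}\label{sec:curved}

All forms are complex-valued, and a real bundle is treated through its complexification. Algebras are $\mathbb Z$-graded, the Koszul sign rule is in force, and total complexes are formed with direct sums. A \emph{smooth space} is a differentiable space in the sense of \cite{Ch1}, and forms on it are defined plot by plot.

We use the category $\NGA$ of \cite{GR}. An object is a unital graded algebra with a degree one derivation $\nabla$ and a degree two element $R$, such that $\nabla^2=[R,-]$ and $\nabla R=0$. Morphisms preserve all of this structure. A homotopy equivalence in $\NGA$ is a morphism with an inverse morphism up to chain homotopy. The \emph{curved cohomology} $H_{cur}$ is the cohomology of the sub-dga $\ker\nabla^2$, which is the centralizer of $R$.

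\begin{example}
Let $\A=\Omega_\nabla(M,\E)$, and let $\B$ be a commutative dga over $C$. Then $\A\otimes_C\B$ is a curved dga, with differential $\nabla\otimes1+1\otimes d$ and curvature $R\otimes1$. If $\B=\Omega(T)$ for a smooth space $T\to M$, this is the curved dga of forms on $T$ with values in the pullback of $\E$, because $\E$ is a summand of a trivial bundle.
\end{example}

\begin{definition}
Let $\Lambda$ be a commutative dga. A map of dg $\Lambda$-modules is a \emph{$\Lambda$-equivalence} if it has a $\Lambda$-linear chain inverse up to $\Lambda$-linear homotopies. A morphism of curved dgas under $\A$ is an \emph{$\A$-equivalence} if it has a chain inverse up to homotopies, where the inverse and the homotopies are maps of $\A$-bimodules.
\end{definition}

A map is a $\Lambda$-equivalence exactly when its cone is contractible over $\Lambda$. Such maps satisfy two-out-of-three and are preserved by every change of base. We call a module \emph{semi-free} if it has an exhaustive filtration $0=\cM_{-1}\subset\cM_0\subset\cdots$ whose quotients have the form $\Lambda\otimes(\text{complex of vector spaces})$. We will use the standard fact that a quasi-isomorphism between semi-free modules is a $\Lambda$-equivalence.

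\begin{lemma}\label{lem:perturb}\
\begin{enumerate}[(1)]
\item Let $(Q,D)$ be a dg $\Lambda$-module with a $\Lambda$-linear operator $h$ of degree $-1$ such that $[D,h]=1+\nu$, where $\nu$ is locally nilpotent. Then $Q$ is contractible over $\Lambda$.
\item A levelwise $\Lambda$-equivalence of simplicial dg modules induces a $\Lambda$-equivalence of total complexes.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $1+\nu$ is invertible and commutes with $D$, so $h(1+\nu)^{-1}$ is a contraction. For (2), apply this to the sum of the levelwise contractions of the cone. The error $\nu$ then lowers the simplicial degree.
\end{proof}

\begin{prop}\label{prop:coeff}
If a map $\B\to\B'$ of commutative dgas over $C$ is a $C$-equivalence, then $\A\otimes_C\B\to\A\otimes_C\B'$ is an $\A$-equivalence. Every $\A$-equivalence induces an isomorphism of curved cohomology algebras.
\end{prop}
\begin{proof}
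For a graded $C$-linear map $f$, the map $1\otimes f$ is $\A$-bilinear, and its commutator with the differential is $1\otimes[d,f]$. This proves the first statement. Bimodule maps commute with $[R,-]$, so the inverse and the homotopies restrict to the centralizers of $R$.
\end{proof}

\section{Framed Hochschild}\label{sec:complex}

Let $G$ be a complex reductive group, not necessarily connected. Representations of $G$ are always unions of finite-dimensional algebraic ones, so they are semisimple. Let $P\to M$ be a smooth principal right $G$-bundle with connection. In a basis $e_a$ of $\mathfrak g$, write the connection and curvature forms as $\theta=\theta^ae_a$ and $F=F^ae_a$, with summation over repeated indices.

Let $H=H(P)$ be the commutative graded algebra of those horizontal forms on $P$ whose translates span a finite-dimensional algebraic representation. Then $H^G=C$, and $(V\otimes H)^G=\Omega(M,P\times_GV)$ for finite-dimensional $V$. Write $L_a$ for the action of $e_a$ on any representation. The covariant derivative is an equivariant derivation of $H$, and
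\begin{equation}\label{eq:structure}
\nabla h=dh-\theta^aL_ah,\qquad \nabla^2h=-F^aL_ah,\qquad F^a\in H,\qquad \nabla F^a=0.
\end{equation}

Let $sH$ be $H$ with degrees lowered by one, and put
\[ K(P)=\bigoplus_{n\geq0}H\otimes(sH)^{\otimes n}\otimes H . \]
A monomial $x=h_0[h_1|\cdots|h_n]h_{n+1}$ has \emph{length} $n$, and we set $\epsilon_i=|h_0|+\dots+|h_i|-i$. Shuffling the interior factors and multiplying the ends makes $K(P)$ a commutative graded algebra, on which $G$ acts diagonally. The differential $D=\nabla+b+c$ has three components:
\begin{align*}
\nabla x&=\nabla h_0[h_1|\cdots|h_n]h_{n+1}-\sum_{i=1}^n(-1)^{\epsilon_{i-1}}h_0[\cdots|\nabla h_i|\cdots]h_{n+1}+(-1)^{\epsilon_n}h_0[h_1|\cdots|h_n]\nabla h_{n+1},\\
bx&=-(-1)^{\epsilon_0}h_0h_1[h_2|\cdots|h_n]h_{n+1}-\sum_{i=1}^{n-1}(-1)^{\epsilon_i}h_0[\cdots|h_ih_{i+1}|\cdots]h_{n+1}\\
&\qquad+(-1)^{\epsilon_{n-1}}h_0[h_1|\cdots|h_{n-1}]h_nh_{n+1},\\
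cx&=\sum_{0\leq j<k\leq n+1}(-1)^{\epsilon_j}h_0[h_1|\cdots|h_j|F^a|h_{j+1}|\cdots|L_ah_k|\cdots]h_{n+1}.
\end{align*}
Here $b=0$ in length zero, and for $k=n+1$ the operator $L_a$ acts on the right end. Each component is $G$-equivariant, since $F^a\otimes e_a$ is invariant.

\begin{prop}\label{prop:D}
The operator $D$ is a derivation, and $D^2=-\Theta$. Here $\Theta x=F^a\cdot L_ax$, where $L_a$ acts on the whole tensor and $F^a$ multiplies the left end.
\end{prop}
\begin{proof}
That $\nabla+b$ is a derivation is the usual property of the bar complex of a commutative algebra; its proof does not use $\nabla^2=0$. A term of $c(xy)$ is specified by a shuffle, a factor of $x$ or of $y$ on which $L_a$ acts, and a position for $F^a$ to the left of that factor. The terms in which the factor belongs to $x$ are exactly those of $c(x)y$. The others are those of $(-1)^{|x|}xc(y)$. In each case the sign is that of moving the odd letter $F^a$ in from the far left.

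To compute $D^2$, define
\[ e(h)=1[\,]h,\qquad J(h_0[h_1|\cdots|h_n]h_{n+1})=1[h_0|h_1|\cdots|h_n]h_{n+1}. \]
Let $\mu\colon K(P)\to H$ send $h_0[\,]h_1$ to $h_0h_1$ and vanish in positive length. The definitions give
\begin{equation}\label{eq:rec}
De=e\nabla+J\Theta e,\qquad DJ=-JD+e\mu-1+J\Theta J,\qquad \mu D=\nabla\mu,\qquad D\Theta=\Theta D .
\end{equation}
Since $\mu\Theta e=-\nabla^2$, we have
\[ D^2e=e\nabla^2+J\Theta e\nabla+\big(-J\Theta De+e\mu\Theta e-\Theta e+J\Theta J\Theta e\big)=-\Theta e . \]
Since $\mu\Theta J=0$, we have
\begin{align*}
D^2J&=\big(JD^2-e\mu D+D-J\Theta JD\big)+\big(e\nabla\mu+J\Theta e\mu\big)-D+\big(-J\Theta DJ-\Theta J+J\Theta J\Theta J\big)\\
&=J(D^2+\Theta)-\Theta J,
\end{align*}
where the last step expands $DJ$ once more. Thus $D^2+\Theta$ kills the image of $e$ and commutes with $J$. It is left $H$-linear by \eqref{eq:structure}. Every monomial is obtained from some $e(h)$ by applying $J$ and left multiplications, so $D^2+\Theta=0$.
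\end{proof}

\begin{definition}
The \emph{framed Hochschild complex} of $P$ is $\K(P)=K(P)^G$. By Proposition \ref{prop:D} it is a commutative dga, and the two ends make it an algebra over $C\otimes C$. We put $\cL(P)=C\otimes_{C\otimes C}\K(P)$. When only one copy of $C$ acts, it is the left one.
\end{definition}

For $G=1$ these are the two-sided bar complex and the Hochschild complex of $C$. For finite $G$, the algebra $\cL(P)$ is the invariant part of a sum of twisted Hochschild complexes, as in the study of global quotient orbifolds \cite{ABU}.

\begin{lemma}\label{lem:descent}
If $E=P\times_GW$, then multiplication gives $\A\otimes_C\K(P)\cong(\End W\otimes K(P))^G$.
\end{lemma}
\begin{proof}
Choose finitely many sections $a_i$ of $\E$ and $a^i$ of $\E^*$ with $\sum a_i\otimes a^i=\mathrm{id}$. Regard them as equivariant functions on $P$, placed at the left end. The inverse map is $x\mapsto\sum a_i\otimes\langle a^i,x\rangle$.
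\end{proof}

\begin{prop}\label{prop:retract}
The inclusion $\A\to\A\otimes_C\K(P)$ is a homotopy equivalence in $\NGA$.
\end{prop}
\begin{proof}
The map $\mu\colon\K(P)\to C$ is a retraction of dgas. Put $\sigma x=(-1)^{\epsilon_n}h_0[h_1|\cdots|h_{n+1}]1$. As in the ordinary bar complex, $[\nabla+b,\sigma]x=x-\mu(x)[\,]1$. Also $[c,\sigma]=0$, because $L_a1=0$. Both $\mu$ and $\sigma$ are equivariant and left $C$-linear, so we may take invariants and tensor with $\A$.
\end{proof}

\section{A Chen Map out of the Framed Hochschild Complex}\label{sec:It}

Let $\widehat{PM}=P\times_MPM$ be the space of smooth paths with a frame at the initial point. Horizontal lifting is a smooth equivariant map $[0,1]\times\widehat{PM}\to P$. We write the pullback of a form $\alpha$ along it as $\alpha(t)+dt\wedge\iota\alpha(t)$.

\begin{definition}
The \emph{framed iterated integral} $It\colon K(P)\to\Omega(\widehat{PM})$ is
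\begin{equation}\label{eq:It}
It(h_0[h_1|\cdots|h_n]h_{n+1})=\int\limits_{0\leq t_1\leq\dots\leq t_n\leq1}h_0(0)\,\iota h_1(t_1)\cdots\iota h_n(t_n)\,h_{n+1}(1)\;dt_1\cdots dt_n .
\end{equation}
\end{definition}

This map is equivariant and its values are horizontal over $PM$. It therefore sends $\K(P)$ to $\Omega(PM)$.

\begin{prop}
$It\colon\K(P)\to\Omega(PM)$ is a map of dgas over $C\otimes C$.
\end{prop}
\begin{proof}
Multiplicativity follows from the shuffle decomposition of a product of simplices. Since the lifts are horizontal, $\iota\theta=0$. Hence $\partial_t\theta(t)=\iota d\theta(t)=\iota F(t)$, which is \eqref{eq:theta}. Cartan's formula and \eqref{eq:structure} give
\[ d\big(h(t)\big)=\nabla h(t)+\theta^a(t)\,L_ah(t),\qquad d\big(\iota h(t)\big)=\partial_th(t)-\iota\nabla h(t)+\theta^a(t)\,\iota L_ah(t). \]
Differentiate \eqref{eq:It}. The terms containing $\nabla h_k$ give $It(\nabla x)$. Those containing $\partial_th_k$ give $It(bx)$ after integration in $t_k$. In the remaining terms, move $\theta^a(t_k)$ to the far left, which cancels the Leibniz sign, and substitute \eqref{eq:theta}. Split $\int_0^{t_k}$ into integrals over $[t_j,t_{j+1}]$ with $j<k$, where $t_0=0$ and $t_{n+1}=1$. Moving $\iota F^a(u)$ to the $j$th gap costs $(-1)^{\epsilon_j}$, so these integrals sum to $It(cx)$. Therefore
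\[ d\,It(x)=It(Dx)+\theta^a(0)\,It(L_ax), \]
and the last term vanishes for invariant $x$.
\end{proof}

For a smooth space $Z\to M\times M$, write $P_ZM=Z\times_{M\times M}PM$. By change of base we obtain a map of dgas
\begin{equation}\label{eq:ItZ}
It\colon\Omega(Z)\otimes_{C\otimes C}\K(P)\longrightarrow\Omega(P_ZM),
\end{equation}
and tensoring with $\A$ gives a morphism in $\NGA$. The diagonal $Z=M$ gives $It\colon\cL(P)\to\Omega(LM)$. Loops in $LM$ may have a corner at the base point. Nothing changes if we use smooth loops, since reparametrization shows that the two spaces are smoothly homotopy equivalent over $M$.

\begin{example}
Choose sections $v_i$ of $E$ and $v^i$ of $E^*$ with $\sum v_i\otimes v^i=\mathrm{id}$. By Lemma \ref{lem:descent}, the finite sum $\sum v_i[\,]v^i$ defines an element of $\A\otimes_C\cL(P)$. If the lift of a loop runs from the frame $p_0$ to the frame $p_1$, the iterated integral of this element is $p_0^{-1}p_1\in\End W$. This is the holonomy, written in the frame $p_0$.
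\end{example}

\section{Removing the Curvature}\label{sec:flat}

Let $\mathfrak n\subset\mathfrak g$ be the complex span of the values of $F$. It is stable under $G$. Let $N$ be the smallest normal algebraic subgroup of $G$ whose Lie algebra contains $\mathfrak n$. Both $N$ and $G/N$ are reductive. If $\mathfrak n$ acts by zero on a representation of $G$, then $N$ acts trivially, because the kernel of the representation is a normal algebraic subgroup.

The bundle $P/N$ is flat, and $H(P/N)=H^N$. This gives an inclusion of dgas $\K(P/N)\subset\K(P)$. It commutes with $It$, since horizontal lifts project to horizontal lifts.

\subsection{The cohomology of the curvature term}
For a graded representation $V$, put
\[ T(V)=\bigoplus_n(sH)^{\otimes n}\otimes V,\qquad T'(V)=\bigoplus_n(sH^N)^{\otimes n}\otimes V^N . \]
Then $K(P)=H\otimes T(H)$, and $c$ acts on the second factor by the recursive rule
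\begin{equation}\label{eq:crec}
cy=sF^a\otimes L_ay+(1\otimes c)y .
\end{equation}
In the second term $1$ acts on the first tensor factor, and this term is absent in length zero. The same rule defines $c$ on each $T(V)$. The part of $D^2=-\Theta$ that raises length by two says that $c^2=0$ on $T(H)$. Every irreducible $V$ embeds in $H^0$, so $c^2=0$ on $T(V)$ as well.

\begin{lemma}\label{lem:leibniz}
For irreducible $V$, the inclusion $(T'(V),0)\to(T(V),c)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Write $T=T(V)$, and let $\mathsf H^n$ be its cohomology in length $n$. Expand $F=F^ae_a$ in a basis of $\mathfrak n$. The forms $F^a$ are then linearly independent. Choose linear functionals $\lambda_a$ on $sH$, supported in degree one, with $\lambda_a(sF^b)=\delta_a^b$. Define $i_a(w\otimes y)=\lambda_a(w)y$, and let $i_a=0$ in length zero. Equation \eqref{eq:crec} gives the Cartan relation
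\[ ci_a+i_ac=L_a . \]
Thus $\mathfrak n$ acts by zero on the $G$-representation $\mathsf H^n$, and so $N$ acts trivially on it. Taking $N$-invariants is exact, so $\mathsf H^n$ is also the cohomology of $T^N$.

On $T^N$ the first term of \eqref{eq:crec} vanishes. Hence $T^N$ is the direct sum of the complexes $(V^N,0)$ and $((sH\otimes T)^N,1\otimes c)$. It follows that
\[ \mathsf H^0=V^N,\qquad \mathsf H^n=(sH\otimes\mathsf H^{n-1})^N=sH^N\otimes\mathsf H^{n-1}. \]
These identifications are induced by inclusion and tensor product, so the lemma follows by induction on $n$.
\end{proof}

\begin{theorem}\label{thm:flat}
For every connection on $P$, the inclusion $\K(P/N)\to\K(P)$ is a $C\otimes C$-equivalence.
\end{theorem}
\begin{proof}
Decompose the right end as $H=\bigoplus_VV\otimes H_V$, where $V$ runs over the irreducible representations and $H_V=\Hom_G(V,H)$ is a graded $C$-module. As $N$ acts trivially on $T'(H)$, we have $\K(P/N)=(H\otimes T'(H))^G$. The inclusion therefore splits as a map of graded $C\otimes C$-modules, with cokernel
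\[ Q=\bigoplus_V\big(H\otimes T(V)/T'(V)\big)^G\otimes H_V . \]
It suffices to contract $Q$.

By Lemma \ref{lem:leibniz}, $(T(V)/T'(V),c)$ is an acyclic complex of semisimple representations. It thus has an equivariant contraction $h_V$ that lowers both length and degree by one. The operator $h=\bigoplus1\otimes h_V\otimes1$ on $Q$ is $C\otimes C$-linear, and
\[ [D,h]=1+[\nabla+b,h]. \]
The last term strictly lowers length, so Lemma \ref{lem:perturb} applies.
\end{proof}

\subsection{Finite monodromy}
We write $\cO(-)$ for regular functions and $\Br(-,-,-)$ for the two-sided bar construction. Suppose that $P$ is flat, with finite monodromy group $\Gamma\subset G$. Then $P=M'\times_\Gamma G$, where the horizontal leaf $M'\subset P$ is a principal $\Gamma$-bundle over $M$. Restriction to $M'$ gives a map of dgas $r\colon\K(P)\to\K(M')$ that commutes with $It$.

\begin{prop}\label{prop:finite}
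The map $r$ is a $C\otimes C$-equivalence.
\end{prop}
\begin{proof}
Put $C'=\Omega(M')$. Since $C$ is a summand of the dg $C$-module $C'$, it is enough to show that $C'\otimes_Cr\otimes_CC'$ is a $C'\otimes C'$-equivalence. The pullbacks of $P$ and $M'$ to $M'$ are trivial flat bundles. Thus
\[ U:=H\otimes_CC'=\cO(G)\otimes C',\qquad U':=C'\otimes_CC'=\cO(\Gamma)\otimes C' \]
as dgas. Evaluating the left end at $1\in G$ identifies the map in question with
\[ \Br(C',H,U)\longrightarrow\Br(C',C',U'). \]
The length filtration makes both sides semi-free over $C'\otimes C'$, so we only need a quasi-isomorphism. The right side resolves $U'$. We must therefore show that $C'\otimes^{\mathbb L}_HU\to U'$ is a quasi-isomorphism.

Let $S=\cO(\Gamma\backslash G)$, augmented at the coset $\Gamma$. The map $G\to\Gamma\backslash G$ is finite \'etale, so $\cO(G)$ is a projective $S$-module with fiber $\cO(\Gamma)$. Hence $\CC\otimes^{\mathbb L}_SU=U'$. The algebra $H=U^\Gamma$ is a summand of the dg $S$-module $U$, so $\CC\otimes^{\mathbb L}_SH=(U')^\Gamma=C'$. Therefore
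\[ C'\otimes^{\mathbb L}_HU\simeq(\CC\otimes^{\mathbb L}_SH)\otimes^{\mathbb L}_HU\simeq\CC\otimes^{\mathbb L}_SU\simeq U'. \qedhere \]
\end{proof}

From now on $\pi=\pi_1(M)$, and the universal cover $\wt M$ is regarded as a principal $\pi$-bundle. We write $\rho\colon\pi\to G/N$ for the monodromy of $P/N$.

\begin{cor}\label{cor:reduce}
If $\pi$ is finite and $\rho$ is injective, there are maps of dgas $\K(P)\leftarrow\K(P/N)\to\K(\wt M)$ that are $C\otimes C$-equivalences and commute with $It$. \qed
\end{cor}

\begin{example}\label{ex:always}
Let $(E,\nabla)$ be any vector bundle of rank $r$ with connection, and let $\pi$ be finite. Take $P=\mathrm{Fr}(E)\times_M\wt M$ and $G=GL_r\times\pi$. Then $N\subset GL_r\times1$, so $\rho$ is injective.
\end{example}

\section{Forms on the Loop Space}\label{sec:loop}

In this section and the next, $M$ is connected and has a finite good cover. We first compute on the fibers of the endpoint map (Subsection \ref{sub:fibers}), and then pass from fibers to families (Subsection \ref{sub:families}). Both steps are stated so that they also apply in Section \ref{sec:higher}.

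\subsection{The fibers}\label{sub:fibers}
In this subsection $\pi$ is finite and $\wt C=\Omega(\wt M)$. Let $X$ be a bisimplicial set with finitely many nondegenerate cells $\Delta^m\times\Delta^n$; simplicial sets are a special case. For a principal $\pi$-bundle $X'\to X$, let $T(X')$ be the smooth space of equivariant maps $|X'|\to\wt M$ that are smooth on each closed cell. We may also prescribe the values over some vertices. A finite disjoint union of such spaces will be called a \emph{mapping space}. \emph{Finite type} means that the cohomology is finite-dimensional in each degree.

\begin{lemma}\label{lem:cech}
Let $T$ be a mapping space.
\begin{enumerate}[(1)]
\item A natural chain of dga quasi-isomorphisms joins $\Omega(T)$ to the polynomial forms on the singular set of the corresponding space $T^{top}$ of continuous maps.
\item If $T$ has finite type, then $\Omega(Z)\otimes\Omega(T)\to\Omega(Z\times T)$ is an $\Omega(Z)$-equivalence for every smooth space $Z$.
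\end{enumerate}
\end{lemma}
\begin{proof}
We use the \v Cech--de Rham argument of \cite{BT}. Give $\wt M$ an invariant complete metric. Cover $T$ by all uniform balls $W=\{g:\sup_ud(f(u),g(u))<\varepsilon\}$ for which the $\varepsilon$-balls about the points $f(u)$ are strongly convex. Each nonempty finite intersection contracts smoothly along pointwise geodesics.

There is a subordinate smooth partition of unity. To construct it, embed $\wt M$ in Euclidean space, and choose a Hilbert Sobolev norm on the cells that dominates the uniform norm. This makes $T$ a separable metric space whose squared distance functions are smooth. Choose bump functions $\psi_1,\psi_2,\dots$ of these distances, each supported in some $W$, such that the interiors of the sets $\{\psi_i=1\}$ cover $T$. The functions $\psi_i\prod_{j<i}(1-\psi_j)$ form a locally finite partition of unity.

Let $\mathsf C_\bullet$ be the chain complex of the nerve. Consider
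\begin{equation}\label{eq:cech}
\Omega(Z\times T)\longrightarrow\bigoplus_p\prod_{W_0,\dots,W_p}\Omega\big(Z\times(W_0\cap\dots\cap W_p)\big)[-p]\longleftarrow\Hom(\mathsf C_\bullet,\Omega(Z)).
\end{equation}
The partition of unity contracts the \v Cech differential on the cone of the first map. The geodesic homotopies contract the de Rham differential on the cone of the second. Both contractions are $\Omega(Z)$-linear. Their error terms respectively lower and raise $p$, which is bounded in each total degree. By Lemma \ref{lem:perturb}, both maps are $\Omega(Z)$-equivalences.

Smoothing cell by cell shows that $T$ is dense in $T^{top}$. The same balls therefore form a good cover of $T^{top}$, with the same nerve. Taking $Z$ to be a point, we see that forms on $T$, smooth singular cochains on $T$, and singular cochains on $T^{top}$ all compute the cohomology of the nerve, compatibly. Part (1) follows by mapping both dgas to the smooth forms on the simplicial set of smooth simplices of $T$.

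For (2), the complex $\mathsf C_\bullet$ is homotopy equivalent to its homology, which has finite type. So $\Omega(Z)\otimes\Hom(\mathsf C_\bullet,\CC)\to\Hom(\mathsf C_\bullet,\Omega(Z))$ is an $\Omega(Z)$-equivalence. Now compare \eqref{eq:cech} with the tensor product of $\Omega(Z)$ and the same diagram for a point.
\end{proof}

For $x\in X_{m,n}$, let $\wt C_x\cong\wt C$ be the forms on the manifold of equivariant maps $X'_x\to\wt M$. Let $CH(X')$ be the total complex of the bisimplicial dga $\bigotimes_{x\in X_{m,n}}\wt C_x$, with the shuffle product. Pulling back along evaluation and integrating over $\Delta^m\times\Delta^n$ defines a map of dgas $It\colon CH(X')\to\Omega(T(X'))$.

For the interval, the next statement is Chen's theorem \cite{Ch2}. For trivial coverings it is due to \cite{GTZ}, and the usual induction over cells is unaffected by the covering. We use the Eilenberg--Moore theorem \cite{EM,BG} in the following form. Given two maps of spaces of finite type with a common simply connected target, polynomial forms take the homotopy pullback to the derived tensor product, and the pullback has finite type.

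\begin{prop}\label{prop:scalar}
Let $\wt M$ be $d$-connected, $d\geq1$, and let $\dim X\leq d$. Then $T(X')$ has finite type and $It\colon CH(X')\to\Omega(T(X'))$ is a quasi-isomorphism. The same holds if values are prescribed over some vertices, and the corresponding tensor factors are evaluated at those values.
\end{prop}
\begin{proof}
Over a single closed cell $\Delta=\Delta^m\times\Delta^n$ the covering is trivial, and both sides retract onto $\wt C$. We now induct on the dimension and on the number of cells. Write $X=X_0\cup_{\partial\Delta}\Delta$. The continuous mapping space for $X$ is the homotopy pullback of those for $X_0$ and $\Delta$ over that for $\partial\Delta$. The last of these is simply connected, since $\dim\Delta\leq d$.

In each bisimplicial degree, the algebra for $X$ is the tensor product of the algebras for $X_0$ and $\Delta$ over that for $\partial\Delta$. Moreover, the algebra for $\Delta$ is obtained from that for $\partial\Delta$ by adding tensor factors. This tensor product is thus resolved by the bar construction. By the Eilenberg--Zilber theorem, $CH(X')$ is the derived tensor product of the three total complexes. Lemma \ref{lem:cech}(1) and the Eilenberg--Moore theorem complete the induction.

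Prescribing $k$ values amounts to taking a fiber of the fibration $T(X')^{top}\to\wt M^k$. As $CH(X')$ is semi-free over $\wt C^{\otimes k}$, one more application of the Eilenberg--Moore theorem proves the last statement.
\end{proof}

\subsection{From fibers to families}\label{sub:families}

\begin{lemma}\label{lem:glue}
Let $B$ be a manifold with a finite cover by open sets $U_i\cong\mathbb R^n$. Let $T\to B$ be trivial over each $U_i$, with fibers that are mapping spaces of finite type. Let $\varphi\colon\cM\to\Omega(T)$ be a map of dg $\Omega(B)$-modules. Suppose that each $\Omega(U_i)\otimes_{\Omega(B)}\cM$ is semi-free, and that each fiber map $\CC_b\otimes_{\Omega(B)}\cM\to\Omega(T_b)$ is a quasi-isomorphism. Then, for every smooth space $Z\to B$,
\[ \Omega(Z)\otimes_{\Omega(B)}\cM\longrightarrow\Omega(Z\times_BT) \]
is an $\Omega(Z)$-equivalence.
\end{lemma}
\begin{proof}
Suppose first that $B=U_i$, so that $T=B\times T_b$. Choose a graded space $\mathsf V\subset\cM$ of cocycles that maps isomorphically to the cohomology. By the Poincar\'e lemma, $\Omega(B)\otimes\mathsf V\to\cM$ is a quasi-isomorphism of semi-free modules, hence an $\Omega(B)$-equivalence. Restricting to $b$, we find that $\varphi$ gives a quasi-isomorphism $\zeta\colon\mathsf V\to\Omega(T_b)$. Since $B$ is contractible, $\varphi|_{\mathsf V}$ is chain homotopic to the pullback of $\zeta$. The composite
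\[ \Omega(Z)\otimes\mathsf V\longrightarrow\Omega(Z)\otimes_{\Omega(B)}\cM\longrightarrow\Omega(Z\times T_b) \]
is therefore $\Omega(Z)$-linearly homotopic to $1\otimes\zeta$. This is an $\Omega(Z)$-equivalence by Lemma \ref{lem:cech}(2). So is the first arrow, and hence so is the second.

In general, let $Q$ be the cone of the map in the statement, and let $Q_i$ be the cone for $Z\times_BU_i$. We have restrictions $r_i\colon Q\to Q_i$, and we have just obtained contractions $h_i$ of $Q_i$. Let $\chi_i$ be a partition of unity on $B$ subordinate to the cover. Using extension by zero, put $h=\sum\chi_ih_ir_i$. Then
\[ [D,h]=1+\nu,\qquad\nu=\sum d\chi_i\,h_ir_i . \]
The operator $\nu$ is $\Omega(Z)$-linear, with image in $\Omega^{\geq1}(B)\cdot Q$. Thus $\nu^{n+1}=0$, and Lemma \ref{lem:perturb} applies.
\end{proof}

The trivializations we need come from moving points in $M$. Let $\mathbb R^n\cong U\subset M$, and let $\chi$ be a compactly supported function equal to $1$ on $[0,1]$. For $x\in U$, let $\psi_x^t$ be the flow of the vector field $u\mapsto\chi\big(|u|^2/(1+|x|^2)\big)x$, extended by zero to $M$. Then $\psi_x^1(0)=x$. Composition with $\psi_x^1$ trivializes, over $U$, the evaluation of maps into $M$ at one point. For two such charts, sending $\gamma$ to the path $t\mapsto\psi_x^{1-t}\psi_y^t\gamma(t)$ trivializes $PM\to M\times M$ over their product.

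\subsection{The loop space theorem}

\begin{theorem}\label{thm:loop}
Conditions (a)--(d) of Theorem \ref{thm:main}(3) are equivalent. When they hold, \eqref{eq:ItZ} is an $\Omega(Z)$-equivalence for every $Z$.
\end{theorem}
\begin{proof}
Assume (a). To show that \eqref{eq:ItZ} is an $\Omega(Z)$-equivalence, we may take $P=\wt M$ by Corollary \ref{cor:reduce}. We apply Lemma \ref{lem:glue} to $PM\to M\times M$ and $\cM=\Omega(M\times M)\otimes_{C\otimes C}\K(\wt M)$. Over a product of two charts the coverings at both ends are trivial, so the length filtration makes $\cM$ semi-free there. Fix $\wt x$ over $x$. The fiber map at $(x,y)$ is the sum, over the lifts $\wt y$ of $y$, of the maps
\[ \Br(\CC_{\wt x},\wt C,\CC_{\wt y})\longrightarrow\Omega(\text{paths in $\wt M$ from $\wt x$ to $\wt y$}). \]
These are quasi-isomorphisms, with targets of finite type, by Proposition \ref{prop:scalar} with $d=1$. This proves the assertion about \eqref{eq:ItZ}. Proposition \ref{prop:coeff} now gives (a)$\Rightarrow$(b)$\Rightarrow$(c), and (c)$\Rightarrow$(d) is clear.

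Assume (d). Let $\delta$ be the locally constant function on $LM$ that is $1$ on contractible loops and $0$ on the others. There are no forms of negative degree, so $\delta\cdot\mathrm{id}_E$ is the iterated integral of a cocycle. Taking the normalized trace, we get $\delta=It(z)$ for a degree zero cocycle $z\in\cL(P)$. By Theorem \ref{thm:flat} we may take $z\in\cL(P/N)$.

Fix a frame $p\in P/N$ over the base point. For a based loop $\alpha$, constant near its ends, let $\wt\alpha$ be the horizontal lift starting at $p$. Write its endpoint as $p\,g(\alpha)$, so that $g(\alpha)=1$ exactly when $\rho(\alpha)=1$. A monomial with a function among its interior factors has zero iterated integral. For degree reasons, then, $\delta(\alpha)$ is a fixed finite linear combination of expressions
\[ h_{n+1}\big(p\,g(\alpha)\big)\int_{\wt\alpha}h_1\cdots h_n, \]
where $h_1,\dots,h_n\in H^N$ are $1$-forms and $h_{n+1}\in H^N$ is a function. The lift of a concatenation $\alpha\beta$ is $\wt\alpha$ followed by $\wt\beta g(\alpha)$. Writing $g=g(\alpha)$, the expression above takes on $\alpha\beta$ the value
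\begin{equation}\label{eq:concat}
(gh_{n+1})\big(p\,g(\beta)\big)\sum_{j=0}^n\int_{\wt\alpha}h_1\cdots h_j\int_{\wt\beta}(gh_{j+1})\cdots(gh_n).
\end{equation}
The translates of each $h_i$ span a finite-dimensional space. Hence $\delta(\alpha\beta)$ is a finite sum of products $f(\alpha)f'(\beta)$. Choosing one loop in each homotopy class, we conclude that the permutation matrix $(\delta(\alpha\beta))_{\alpha,\beta\in\pi}$ has finite rank. So $\pi$ is finite.

Finally, suppose that $g(\alpha)=1$. By \eqref{eq:concat} and induction on $n$, the number $\delta(\alpha^k)$ is a polynomial in $k\geq1$. It equals $1$ whenever $|\pi|$ divides $k$, so it is constant. Thus $\delta(\alpha)=1$, and $\rho$ is injective.
\end{proof}

\begin{example}\label{ex:noinverse}
On the loop space, $It$ need not have a homotopy inverse in $\NGA$. Take $M=S^2$, $G=1$, and $E$ the trivial line bundle. Let $u\colon LS^2\to U(1)$ be the holonomy of the Hopf connection. It has winding number $\pm1$ on a family of loops sweeping out $S^2$, so $u^{-1}du$ is not exact.

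Let $\psi\colon\Omega(LS^2)\to\cL(P)$ be any map of dgas. The commutative ring $\cL(P)^0$ is graded by length, and its part of length zero is $C^\infty(S^2)$. In a nonnegatively graded commutative ring, the positive components of a unit are nilpotent. Since $S^2$ is simply connected, it follows that $\psi(u)=e^f(1+n)$ with $f\in C^\infty(S^2)$ and $n$ nilpotent. Then $\psi(u^{-1}du)=D(f+\log(1+n))$, so $\psi$ is not injective on cohomology.
\end{example}

\section{Forms on Higher Mapping Spaces}\label{sec:higher}

Parallel transport over a higher-dimensional domain requires a choice of paths. We use the rays of a cone.

\begin{definition}\label{def:radial}
A \emph{radial complex} is the mapping cone $X$ of a surjection $q\colon Y\to\overline Y$ of nonempty finite simplicial sets, based at the cone point. It is the bisimplicial set
\[ X_{m,n}=\{*\}\sqcup(Y_m\times\{1,\dots,n\})\sqcup\overline Y_m . \]
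We write $M^X$ for the maps $|X|\to M$ that are smooth on each closed cell, and $\E_0$ for the pullback of $\E$ along evaluation at $*$.
\end{definition}

Discs, spheres, and closed surfaces presented by polygons are radial complexes. In general, a finite connected complex of dimension at most $d$ is homotopy equivalent to a simplicial set of dimension at most $d$ with one vertex. Let $\overline Y$ be its $(d-1)$-skeleton. Let $Y$ be the wedge of one simplex for each cell of $\overline Y$ and one $\partial\Delta^d$ for each $d$-cell. The resulting radial complex has dimension at most $d$ and the given homotopy type.

\begin{definition}
For a radial complex $X$, let $\K^X(P)$ be the total complex, with the shuffle product, of the simplicial commutative dga
\[ \K^X_m(P)=\big(C\otimes C^{\otimes\overline Y_m}\big)\otimes_{(C\otimes C)^{\otimes Y_m}}\K(P)^{\otimes Y_m}. \]
All left ends are attached to the first copy of $C$. The right end of the factor indexed by $y$ is attached to the copy indexed by $q(y)$.
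\end{definition}

A point of $\Delta^m\times M^X$ determines one path in $M$ for each $y\in Y_m$, by restriction to a ray. The framed iterated integrals along these paths give a map $\K^X_m(P)\to\Omega(\Delta^m\times M^X)$. Integration over $\Delta^m$ defines $It\colon\K^X(P)\to\Omega(M^X)$. By Stokes' formula and the shuffle decomposition, this is a map of dgas over $C$.

\begin{theorem}\label{thm:higher}
Suppose that $\pi$ is finite, $\rho$ is injective, and $\wt M$ is $d$-connected. For every radial complex $X$ of dimension at most $d$, the map $It\colon\K^X(P)\to\Omega(M^X)$ is a $C$-equivalence. Hence $\A\otimes_C\K^X(P)\to\Omega_{\wt\nabla}(M^X,\E_0)$ is an $\A$-equivalence.
\end{theorem}
\begin{proof}
The maps of Corollary \ref{cor:reduce} induce $C$-equivalences on each $\K^X_m$. By Lemma \ref{lem:perturb}(2) we may assume $P=\wt M$. Over a chart of $M$, filtering by $m$ plus the total length shows that $\K^X(\wt M)$ is semi-free. By Lemma \ref{lem:glue}, it remains to examine the fiber over a point $x\in M$. Fix a lift $\wt x$. The algebraic fiber is the total complex of
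\[ \cF_m=\Br(\CC_{\wt x},\wt C,\wt C)^{\otimes Y_m}\otimes_{C^{\otimes Y_m}}C^{\otimes\overline Y_m}. \]

We first decompose both fibers. Let $\Phi^m$ be the finite set of functions $\phi\colon Y_m\times_{\overline Y_m}Y_m\to\pi$ with $\phi(y,y')\phi(y',y'')=\phi(y,y'')$. These form a cosimplicial set. The equalizer $\Phi$ of $\Phi^0\rightrightarrows\Phi^1$ consists of the cocycles that are locally constant on $Y\times_{\overline Y}Y$, and it embeds in every $\Phi^m$.

A based map $f\colon X\to M$ lifts uniquely over the cone on $Y$, starting at $\wt x$. Comparing the endpoints of the lifted rays gives an element $\phi\in\Phi$. Since $q$ is surjective, $\phi$ glues the trivial covering of the cone to a principal $\pi$-bundle $X_\phi\to X$. The geometric fiber is therefore the disjoint union, over $\phi\in\Phi$, of the based mapping spaces $T(X_\phi)$.

In $\cF_m$, the right ends over $v\in\overline Y_m$ combine to give forms on the fiber product of $q^{-1}(v)$ copies of $\wt M$ over $M$. This fiber product is a disjoint union of copies of $\wt M$, indexed by the cocycles on $q^{-1}(v)$. Thus $\cF_m=\bigoplus_{\phi\in\Phi^m}\cF_m^\phi$, and $\cF$ is a module over the simplicial algebra $\cO=\cO(\Phi^\bullet)$. Let $I\subset\cO$ be the ideal of functions that vanish on $\Phi$. The iterated integral kills $I\cF$, and $\cF/I\cF=\bigoplus_{\phi\in\Phi}\cF^\phi$.

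We claim that $\Tot(I\cF)$ is acyclic. The image of $d_0-d_1$ in $\cO_0$ is the ideal of the equalizer, so $H_0(\cO)=\cO(\Phi)$. As $\cO/I$ is constant, this gives $H_0(I)=0$. Each $\cO_m$ is a finite product of fields. So for any simplicial dg $\cO$-module $\cM$, the levelwise bar construction $\Br(I,\cO,\cM)$ resolves $I\cM$. By the Eilenberg--Zilber theorem, the part of its total complex of bar length $k$ is quasi-isomorphic to
\[ \Tot I\otimes(s\Tot\cO)^{\otimes k}\otimes\Tot\cM . \]
Take $\cM=I$, and note that $I^2=I$. If $H_j(I)=0$ for $j<l$, where $l\geq1$, we conclude that $H_j(I)=0$ for $j<2l$. Hence $\Tot I$ is acyclic. Taking $\cM=\cF$ proves the claim.

Finally, let $\phi\in\Phi$. The shuffle map
\[ \cF_m^\phi\longrightarrow\Br\Big(\CC,\ \wt C^{\otimes Y_m},\ \bigotimes\nolimits_{v\in\overline Y_m}\wt C_v\Big) \]
is a quasi-isomorphism, since it is induced by a map between two semi-free resolutions of $\CC$ over $\wt C^{\otimes Y_m}$. It is natural in $m$, and it commutes with $It$ because $It$ is multiplicative. Its target is the $m$th row of the based version of $CH(X_\phi)$. Proposition \ref{prop:scalar} now shows that the fiber map is a quasi-isomorphism and that the fiber has finite type. The last statement follows from Proposition \ref{prop:coeff}.
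\end{proof}

\section{Relating the Framed Hochschild Complex with the Zigzag Algebra}\label{sec:zigzag}

We recall what we need from \cite[Section 4]{GR}. A monomial of $ZZ(\A)$ with $n$ interior columns is a string that runs back and forth across the columns $0,\dots,n+1$, beginning and ending in column $0$. It carries an element of $\A$ each time it meets a column. The relations allow one to insert a round trip of units, and to multiply two entries of one column that are separated only by units. The product concatenates strings and shuffles their columns.

The differential is $\nabla_z+b_z+c_z$. Here $\nabla_z$ differentiates the entries and $b_z$ merges adjacent columns. The term $c_z$ opens a new column in a gap and places $R$ at one of the points where the string crosses it, with opposite signs for the two directions of crossing. We use the signs that Stokes' formula imposes when the shift by $n$ is identified with $s^{\otimes n}$ as in \eqref{eq:It}.

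Write $\A=(\End W\otimes H)^G$. For $x\in\A$, let $x^{(i)}\in\End W\otimes H^{\otimes(n+2)}$ be the element obtained by placing the $H$-component of $x$ in the $i$th factor.

\begin{definition}
Suppose that a zigzag carries, in order, the entries $x_1,\dots,x_r$ in the columns $i_1,\dots,i_r$. Its image under the \emph{column-collapse map} is the product $x_1^{(i_1)}\cdots x_r^{(i_r)}$, with the interior factors shifted. By Lemma \ref{lem:descent}, this defines $Col\colon ZZ(\A)\to\A\otimes_C\K(P)$.
\end{definition}

For $G=1$ and the trivial line bundle, this is the map of \cite[Section 6]{GR}.

\begin{theorem}\label{thm:col}
The map $Col$ is a homotopy equivalence in $\NGA$, and $It\circ Col$ is the curved iterated integral of \cite{GR}. The map $It\colon\A\otimes_C\K(P)\to\Omega_{\wt\nabla}(PM,\E_0)$ is also a homotopy equivalence in $\NGA$.
\end{theorem}
\begin{proof}
Each $x\mapsto x^{(i)}$ is a unital algebra map that commutes with $\nabla$. Hence $Col$ respects the relations, the product and the curvature, and it carries $\nabla_z$ and $b_z$ to $\nabla$ and $b$.

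For $c_z$, fix a gap. The crossings of this gap pair off as the beginning and end of an excursion of the string to its right. The two insertions of $R$ for one excursion give the commutator of $R^{(new)}$ with the product of the entries on that excursion. Expanding these commutators, we obtain one term $[R^{(new)},x^{(i)}]$ for each entry to the right of the gap. Now $R=e_a\otimes F^a$, and the invariance of $x$ says that $[e_a,x]=-(1\otimes L_a)x$. So, with $-R$ inserted at the outward crossing and $R$ at the return, the sum places $F^a$ in the new column and applies $L_a$ to every column on its right. This is the corresponding term of $c$.

The value of $x\in\A$ at time $t$ of a horizontal lift is the matrix, in the initial frame, of $x(\gamma(t))$ conjugated by parallel transport back to $\gamma(0)$. The integrand of $It\circ Col$ is the ordered product of these matrices, which is the integrand of \cite[Section 5]{GR}.

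By \cite[Theorem 1.1]{GR}, the inclusion $\A\to ZZ(\A)$ and the zigzag iterated integral are homotopy equivalences. The composite of this inclusion with $Col$ is the homotopy equivalence of Proposition \ref{prop:retract}. Both remaining assertions follow by two-out-of-three.
\end{proof}

\begin{thebibliography}{TWZ}

\bibitem[ABU]{ABU}
Andr\'es \'Angel, Erik Backelin, and Bernardo Uribe.
\newblock Hochschild cohomology and string topology of global quotient orbifolds, 2010.
\newblock arXiv:1004.4427.

\bibitem[BG]{BG}
A.~K. Bousfield and V.~K. A.~M. Gugenheim.
\newblock On PL de Rham theory and rational homotopy type.
\newblock {\em Mem. Amer. Math. Soc.}, 8(179), 1976.

\bibitem[BT]{BT}
Raoul Bott and Loring~W. Tu.
\newblock {\em Differential forms in algebraic topology}.
\newblock Springer, 1982.

\bibitem[Ch1]{Ch1}
Kuo-Tsai Chen.
\newblock Iterated path integrals.
\newblock {\em Bull. Amer. Math. Soc.}, 83(5):831--879, 1977.

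\bibitem[Ch2]{Ch2}
Kuo-Tsai Chen.
\newblock Pullback de Rham cohomology of the free path fibration.
\newblock {\em Trans. Amer. Math. Soc.}, 242:307--318, 1978. Erratum, 250:398, 1979.

\bibitem[CT]{CT}
Andrei C\u{a}ld\u{a}raru and Junwu Tu.
\newblock Curved $A_\infty$ algebras and Landau--Ginzburg models.
\newblock {\em New York J. Math.}, 19:305--342, 2013.

\bibitem[EM]{EM}
Samuel Eilenberg and John~C. Moore.
\newblock Homology and fibrations I.
\newblock {\em Comment. Math. Helv.}, 40:199--236, 1966.

\bibitem[GJP]{GJP}
Ezra Getzler, John D.~S. Jones, and Scott Petrack.
\newblock Differential forms on loop spaces and the cyclic bar complex.
\newblock {\em Topology}, 30(3):339--371, 1991.

\bibitem[GR]{GR}
Cheyne~J. Glass and Corbett Redden.
\newblock Modeling bundle-valued forms on the path space with a curved iterated integral, 2021.
\newblock arXiv:2106.15275.

\bibitem[GTZ]{GTZ}
Gr\'egory Ginot, Thomas Tradler, and Mahmoud Zeinalian.
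\newblock A Chen model for mapping spaces and the surface product.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 43(5):811--881, 2010.

\bibitem[Hai]{Hai}
Richard~M. Hain.
\newblock The Hodge de Rham theory of relative Malcev completion.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 31(1):47--92, 1998.

\bibitem[Mil]{Mil}
Cheyne Miller.
\newblock The zigzag Hochschild complex, 2015.
\newblock arXiv:1505.03192.

\bibitem[Nto]{Nto}
P.~Ntolo.
\newblock Homologie de Leibniz d'alg\`ebres de Lie semi-simples.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 318:707--710, 1994.

\bibitem[Pir]{Pir}
Teimuraz Pirashvili.
\newblock On Leibniz homology.
\newblock {\em Ann. Inst. Fourier}, 44(2):401--411, 1994.

\bibitem[PP]{PP}
Alexander Polishchuk and Leonid Positselski.
\newblock Hochschild (co)homology of the second kind I.
\newblock {\em Trans. Amer. Math. Soc.}, 364(10):5311--5368, 2012.

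\bibitem[TWZ]{TWZ}
Thomas Tradler, Scott~O. Wilson, and Mahmoud Zeinalian.
\newblock Equivariant holonomy for bundles and abelian gerbes.
\newblock {\em Comm. Math. Phys.}, 315(1):39--108, 2012.

\end{thebibliography}

\end{document}
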